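\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\RM}{\mathbf R\overline{\mathcal M}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sn}{\mathsf n}
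\DeclareMathOperator{\ord}{ord}

\title[K-theoretic relative/orbifold correspondence]
{The relative/orbifold correspondence for K-theoretic Gromov-Witten invariants in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-theoretic Gromov-Witten invariants of a smooth pair $(X,D)$ are equal, in every genus, to invariants of the root stack $X_{D,r}$ twisted by the $k$-th power of a determinant line bundle, provided that $k$ and $r/k$ are large. The equality comes from an isomorphism between direct images of derived structure sheaves. We also show that, without the twist, the orbifold invariants need not be polynomial in $r$ for large $r$, already in genus one.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}

There are two ways to impose tangency conditions on curves along a smooth divisor $D$ in a smooth complex projective variety $X$. One can use the relative Gromov-Witten (GW-) theory of $(X,D)$, which we take in its logarithmic form \cite{Che14,AC14,GS13}. Or, following Cadman \cite{Cad07}, one can use the orbifold GW-theory \cite{AV02,AGV08} of the root stack $X_{D,r}$.

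In cohomology the relation between the two is understood. Abramovich, Cadman and Wise \cite{ACW17} proved that the genus zero invariants agree when $r$ is sufficiently large and divisible, and they recorded Maulik's counterexample in genus one. Tseng and You \cite{TY20}, using \cite{JPPZ20}, proved that in any genus the orbifold invariants are polynomials in $r$ for large $r$, with the relative invariants as constant terms. Extensions to negative contact orders and to normal crossings divisors are given in \cite{FWY21,BNR22}. Crumplin \cite{Cru25} classified the extra components of the space of twisted maps which appear in positive genus.

Much less is known in quantum K-theory \cite{Giv00,Lee04}, whose logarithmic version is developed in \cite{CHL20}. Tseng \cite{Tse23} obtained a K-theoretic relative/orbifold correspondence in genus zero. Roots of line bundles also enter the recent study of the K-theoretic double ramification class in \cite{ACH26}. To our knowledge, the correspondence in positive genus has remained open.

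In this paper we settle it. The answer has a different form from the cohomological one, because K-theoretic orbifold invariants need not be polynomial in $r$, so that there is no constant term to take. On the other hand, K-theory records the characters by which automorphisms act. The extra components carry automorphisms of large order, and a suitable line bundle removes their contributions entirely. The same line bundle corrects the failure of the main component to be normal. The result is an exact equality at a single value of $r$.

We first fix the notation needed to state the results.

\subsection{Basic setup}
\subsubsection{Moduli spaces}
Let $\Gamma=(g,n,\beta,\vec\mu)$, where $\beta\in H_2(X,\Z)$ and $\vec\mu=(\mu_1,\dots,\mu_n)$ consists of non-negative integers with sum $D\cdot\beta$. Interior markings have $\mu_i=0$. Let $s_D$ be the canonical section of $\cO(D)$, and let
\[\bM_\Gamma\subset\bM_{g,n}(X,\beta)\]
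be the closed substack of stable maps $f:(C,x_1,\dots,x_n)\to X$ such that $f^*s_D$ vanishes along $\sum\mu_ix_i$. If $\mu_i>0$, the evaluation map $ev_i$ on $\bM_\Gamma$ takes values in $D$.

Let $\bM_\Gamma(X,D)$ be the moduli space of stable logarithmic maps with contact orders $\vec\mu$. For $r>\max\mu_i$, let $\bM_\Gamma(X_{D,r})$ be the moduli space of twisted stable maps with ages $\mu_i/r$, without trivializations of the marked gerbes. We have forgetful maps
\[\tau:\bM_\Gamma(X,D)\to\bM_\Gamma,\qquad \tau_r:\bM_\Gamma(X_{D,r})\to\bM_\Gamma.\]
The derived enhancements of these spaces are denoted by $\RM$ and are recalled in Section \ref{sec:universal}.

\subsubsection{K-theoretic invariants}
Both $\bM_\Gamma(X,D)$ and $\bM_\Gamma(X_{D,r})$ carry a virtual structure sheaf $\cO^\vir$ in the Grothendieck group $G_0$ of coherent sheaves. For a perfect complex $V$ on $\bM_\Gamma$ we set
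\[
\langle V\rangle^{(X,D)}_\Gamma\coloneqq\chi\big(\cO^\vir\otimes\tau^*V\big),\qquad
\langle V\rangle^{X_{D,r}}_\Gamma\coloneqq\chi\big(\cO^\vir\otimes\tau_r^*V\big).
\]
The descendant invariants correspond to $V=\bigotimes_i ev_i^*V_i\otimes\mathbb L_i^{k_i}$. Here $\mathbb L_i$ is the cotangent line of the coarse curve, and $V_i$ is a class on $X$ if $\mu_i=0$ and on $D$ otherwise.

\subsubsection{The line bundle $\Theta$}
Let $\xi=\sum_j\xi_j[H_j]$ be a formal integral combination of line bundles of the form $\omega^{a}(\sum b_ix_i)\otimes f^*A$ on the coarse universal curve, where $A\in\operatorname{Pic}(X)$. A \emph{subcurve} $U\subset C$ is a non-empty union of irreducible components. We write $\partial U$ for the set of nodes at which $U$ meets the other components, and put
\begin{equation}\label{eqn:vartheta}
\vartheta(U)\coloneqq\sum_j\xi_j\,\chi\big(U,H_j|_U(-\partial U)\big).
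\end{equation}
We call $\xi$ \emph{positive} if $\vartheta(U)>0$ for every subcurve of every map in $\bM_\Gamma$.

Let $\pi$ be the universal twisted curve over $\bM_\Gamma(X_{D,r})$, and let $\cL$ be the pullback to it of the tautological root $\cO(D/r)$. We define
\begin{equation}\label{eqn:Theta}
\Theta\coloneqq\bigotimes_j\Big(\det R\pi_*(\cL\otimes H_j)\otimes\det R\pi_*(H_j)^{-1}\Big)^{\xi_j}.
\end{equation}
The orbifold invariants of \emph{level $k$} are
\[\langle V\rangle^{X_{D,r},\,k}_\Gamma\coloneqq\chi\big(\cO^\vir\otimes\Theta^k\otimes\tau_r^*V\big).\]

\begin{ex}
Positive classes always exist. Let $A$ be ample on $X$.
\begin{enumerate}[(i)]
\item Take $\xi=[H]-[\cO]$ with $H=\omega(\sum x_i)\otimes f^*A^3$. Then $\vartheta(U)=\deg_UH>0$.
\item Take $\xi=[f^*A^2]-2[\cO]+\sum_i([\cO]-[\cO(-x_i)])$. For a connected subcurve of arithmetic genus $g_U$ with $n_U$ markings,
\[\vartheta(U)=2\deg_Uf^*A+g_U+n_U+|\partial U|-1,\]
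which is positive by stability. Up to line bundles inserted at the markings, $\Theta$ is the determinant of cohomology of the pullback of $(\cO(D/r)-1)(A^2-2)$. So $\Theta^k$ is a level structure in the sense of Ruan and Zhang \cite{RZ18}.
\end{enumerate}
\end{ex}

\subsection{Main results}

(I) The first result is the correspondence in all genera.

\begin{thm}[=Theorem \ref{thm:main}]\label{thm:intro1}
Fix $(X,D)$, $\Gamma$ and a positive class $\xi$. There is a constant $B$ such that, for all integers $k\geq B$ and $r\geq Bk$,
\[R\tau_{r*}\big(\cO_{\RM_\Gamma(X_{D,r})}\otimes\Theta^k\big)\cong R\tau_*\cO_{\RM_\Gamma(X,D)}.\]
Consequently $\tau_{r*}(\cO^\vir\otimes\Theta^k)=\tau_*\cO^\vir$ in $G_0(\bM_\Gamma)$, and for every $V$,
\[\langle V\rangle^{X_{D,r},\,k}_\Gamma=\langle V\rangle^{(X,D)}_\Gamma.\]
\end{thm}

No divisibility condition is imposed on $r$, and the equality in $G_0$ holds with integer coefficients.

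(II) The second result shows that the literal K-theoretic analogue of the theorem of Tseng and You is false.

\begin{thm}[=Theorem \ref{thm:example}]
Let $(X,D)=(\PP^1,\infty)$, $g=n=1$ and $\beta=0$. Then $\langle\cO\rangle^{(X,D)}_\Gamma=1$, while
\[\langle\cO\rangle^{X_{D,r}}_\Gamma=\sum_{\delta\mid r}\big(1-\operatorname{genus}X_1(\delta)\big),\]
where $X_1(\delta)$ is the modular curve. This function is not eventually polynomial on the multiples of any positive integer. On primes $r\geq5$ it is a polynomial with constant term $13/24$.
\end{thm}

\begin{rmk}
As in \cite{ACW17,AW18,Cru25}, we reduce Theorem \ref{thm:intro1} to the universal target $[\mathbb A^1/\mathbb G_m]$. There we show that the direct image of $\Theta^k$ is supported on the main component, that it is a Cohen-Macaulay sheaf, and that it agrees with the normalization of that component in codimension one.

The idea of removing unwanted strata by a line bundle of large weight is familiar from the work of Teleman \cite{Tel00} and Teleman--Woodward \cite{TW09}. Here the groups are finite, so weights are only defined modulo $r$. The main difficulty is to bound the nilpotents of the moduli space independently of $r$, which is done in Lemma \ref{lem:key}.
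\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:universal} describes both moduli spaces as fibre products over a universal space. Section \ref{sec:local} gives local equations and automorphisms for twisted maps. The correspondence is proved in Section \ref{sec:proof}, and the genus one example is computed in Section \ref{sec:Ex}. Appendices \ref{sec:arcs} and \ref{sec:divisors} contain the proofs of two lemmas used in Section \ref{sec:proof}.

\section{Logarithmic maps vs. twisted maps}\label{sec:universal}
\subsection{The universal spaces}
Consider the smooth Artin stack of $n$-marked prestable curves $C$ of genus $g$, equipped with a line bundle $L$ of total degree zero and with line bundles $H_j$. The space $\bM_\Gamma$ maps to it by
\[L=f^*\cO(D)\big(-\textstyle\sum\mu_ix_i\big).\]
In a family of nodal curves, a subcurve of the geometric generic fibre specializes to a subcurve with the same value of \eqref{eqn:vartheta}. So positivity is an open condition. We choose a quasi-compact open substack $\fP$ which contains the image of $\bM_\Gamma$ and on which $\vartheta$ is positive.

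We fix positive integers $\nu,d,\vartheta_0$ such that every curve in $\fP$ has at most $\nu$ components and at most $\nu$ nodes, and such that
\[|\deg_UL|\leq d,\qquad 1\leq\vartheta(U)\leq\vartheta_0\]
for all subcurves. We put $c_0=g+\nu$ and $\ell=d!$. From now on $r>d(\nu+1)$.

Let $\fP_r\to\fP$ be the stack of $r$-th roots of $L$. An object consists of a balanced twisted curve $\rho:\cC\to C$, with stack structure only at nodes, a line bundle $N$ on $\cC$ on which the stabilizers act faithfully, and an isomorphism $N^r\cong\rho^*L$. The stack $\fP_r$ is smooth, and $\fP_r\to\fP$ is proper, quasi-finite and of Deligne-Mumford type. On versal deformation spaces this map only extracts an $r_e$-th root of the smoothing parameter of each node $e$, where $r_e$ is the order of the stabilizer \cite{AV02,AJ03,Ols07,Chi08}.

\begin{defn}
Let $Z\to\fP$ and $Z_r\to\fP_r$ be the derived total spaces of $R\pi_*L$ and $R\pi_*N$. They parametrize sections $s$ of $L$ and $\sigma$ of $N$. Define
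\[p:Z_r\to Z,\qquad s=\sigma^r.\]
Let $Z^\circ\subset Z$ be the open substack on which $s$ vanishes nowhere.
\end{defn}

On $Z^\circ$ the section trivializes $L$. So $Z^\circ$ is a smooth classical stack, and $p$ is an isomorphism over it. We write $\overline Z$ and $\overline Z_r$ for the reduced closures of $Z^\circ$ in $Z$ and $Z_r$.

The map $Z_r\to Z\times_\fP\fP_r$ is a homogeneous map of cones. It is finite, since $\sigma^r=0$ forces $\sigma=0$ on a reduced curve. Hence $p$ is proper, quasi-finite and of Deligne-Mumford type. In particular $p_*$ is exact on quasi-coherent sheaves and preserves coherence.

Let $\cA=[\mathbb A^1/\mathbb G_m]$. Multiplying $s$ by the canonical section of $\cO(\sum\mu_ix_i)$ identifies the points of $Z$ with maps $C\to\cA$ whose section vanishes along $\sum\mu_ix_i$. Let $Z^{\log}$ be the stack of basic logarithmic maps to $\cA$ with contact orders $\vec\mu$, equipped with line bundles $H_j$ and lying over $\fP$.

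\begin{lem}\label{lem:normalization}
Forgetting the logarithmic structure gives a map $p_{\log}:Z^{\log}\to Z$ which is the normalization of $\overline Z$.
\end{lem}
\begin{proof}
The stack of logarithmic maps to $\cA$ is logarithmically \'etale over the stack of prestable curves \cite{AW18}. So $Z^{\log}$ is normal, and its locus of trivial logarithmic structure is dense. That locus is the dense open part of $Z^\circ$ on which $C$ is smooth. It remains to see that the forgetful map is representable and finite.

By \cite[Theorem 1.2.1]{Che14}, this holds after base change to the space of stable maps to any smooth projective pair. Such spaces provide smooth charts for the stack of maps to $\cA$. Indeed, write the given line bundle on $C$ as $A_1\otimes A_2^{-1}$, with $A_i$ very ample and $H^1(A_i)=0$. The section gives a stable map to the total space of $\cO(1,-1)$ on a product of projective spaces. Compactify this space to a $\PP^1$-bundle and take the zero section as divisor. By the Euler sequence, the relative obstruction space $H^1(f^*T^{\log})$ is a quotient of a sum of copies of the $H^1(A_i)$, so it vanishes.
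\end{proof}

\subsection{Specializing to the pair $(X,D)$}
The section $s_D$ defines a smooth map $X\to\cA$ with relative tangent bundle $T_X(-\log D)$. Let $\RM_\Gamma$ be the derived zero locus of $f^*s_D|_{\sum\mu_ix_i}$ in the derived moduli space of stable maps to $X$. It maps to $Z$, and we have
\begin{equation}\label{eqn:cartesian}
\RM_\Gamma(X_{D,r})=\RM_\Gamma\times_ZZ_r,\qquad
\RM_\Gamma(X,D)=\RM_\Gamma\times_ZZ^{\log}.
\end{equation}
The auxiliary bundles $H_j$ do not affect these derived fibre products, since $p$ and $p_{\log}$ are pulled back from the stacks without them.

The first equality follows by applying the derived mapping stack to the fibre product $X_{D,r}=X\times_\cA\cA$. Here we remove the stack structure at the markings by setting $N=\cL(-\sum\frac{\mu_i}{r}x_i)$. Since $0\leq\mu_i<r$, the bundles $N$ and $\cL$ have the same direct image on the coarse curve. In particular, $\Theta$ is pulled back from the line bundle on $Z_r$ defined by \eqref{eqn:Theta} with $N$ in place of $\cL$. We call that line bundle $\Theta$ too. The section $\sigma$ gives it a canonical trivialization on $Z^\circ$.

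The second equality defines the derived enhancement of $\bM_\Gamma(X,D)$. By \cite{AW18}, its truncation is $\bM_\Gamma(X,D)$, and it induces the usual obstruction theory $(R\pi_*f^*T_X(-\log D))^\vee$ relative to the stack of logarithmic maps to $\cA$.

In both cases the derived structure sheaf has bounded coherent cohomology, and the virtual structure sheaf of the obstruction theory is \cite{CFK09,Kha22}
\begin{equation}\label{eqn:Ovir}
\cO^\vir=\sum_i(-1)^i[\mathcal H^{-i}(\cO)].
\end{equation}

\section{Twisted maps via Koszul complexes}\label{sec:local}
In this section we describe $Z_r$ near a point. Choose a smooth map $S\to\fP$ from a connected affine scheme of positive dimension, and pull back all the stacks above to $S$ without changing their names. Then $Z$ is a derived affine scheme and $Z_r$ is a derived Deligne-Mumford stack. Both have virtual dimension
\[m=\dim S+1-g.\]
So $\overline Z$ and $\overline Z_r$ are of pure dimension $m$, or empty. None of the constants below depends on $S$.

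Fix a closed point $y=(\cC,N,\sigma)$ of $Z_r$, and let $G$ be its finite automorphism group. We denote components by $v$, nodes by $e$, and branches at nodes by $h$. Define $w(h)\in\{0,\dots,r-1\}$ by requiring that local sections of $N$ on the branch $h$ have orders in $w(h)/r+\Z$, measured in a coordinate of the coarse curve.

On the normalization of a component $v$, the sections of $N$ are those of a line bundle of degree
\[\frac1r\Big(\deg_vL-\sum_{h\text{ at }v}w(h)\Big)\leq\frac dr<1.\]
This degree is an integer, so it is not positive. Hence $h^0(N)\leq\nu$, and by Riemann-Roch
\begin{equation}\label{eqn:h1}
c\coloneqq h^1(N)=h^0(N)+g-1\leq c_0.
\end{equation}

Choose smooth points $b_1,\dots,b_{h^0(N)}$ such that $H^0(N)\to\bigoplus N|_{b_i}$ is an isomorphism. Extend them to sections of the coarse curve over the completed local ring of $S$. Over the versal deformation of $(\cC,N)$ in $\fP_r$, the complex $R\pi_*N$ is then represented by
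\[E^0=\bigoplus N|_{b_i}\longrightarrow E^1=R^1\pi_*N\big(-\textstyle\sum b_i\big).\]
The module $E^1$ is free of rank $c$, with closed fibre $H^1(N)$. Let $R$ be the completed local ring of the total space of $E^0$ at $\sigma$. We have
\[R=\C[[t_e,\varepsilon_i,u_1,u_2,\dots]],\qquad\dim R=m+c.\]
Here $t_e$ smooths the twisted node $e$, and the $t_e^{r_e}$ together with the $u_i$ are coordinates on $S$. The coordinate $\varepsilon_i$ is the value of the section at $b_i$ minus its value at $y$. We compute this value in a frame of $N|_{b_i}$ whose $r$-th power comes from $S$.

The group $G$ acts on each coordinate by a character, and fixes the $u_i$. The completed derived structure sheaf of $Z_r$ at $y$ is the $G$-equivariant Koszul complex
\[K_y=\Big(\textstyle\bigwedge^\bullet(E^1)^\vee\otimes R,\ \partial\Big),\qquad H^0(K_y)=R/I,\]
where $I$ is generated by $c$ elements.

\begin{defn}
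A subcurve $U$ is \emph{admissible} at $y$ if $\sigma|_U=0$ and, at every node of $\partial U$, the branch $h$ not on $U$ satisfies $1\leq w(h)\leq d$. For such $U$ we set
\[I_U\coloneqq(t_e:e\in\partial U)+(\varepsilon_i:b_i\in U)\subset R.\]
The whole curve is admissible when $\sigma=0$.
\end{defn}

Fix a primitive $r$-th root of unity $\zeta$. We say that an eigenvector has \emph{exponent} $a\in\Z$ if its eigenvalue is $\zeta^a$. The next lemma uses the ghost automorphisms of twisted curves studied in \cite{ACV03,Chi08}.

\begin{lem}\label{lem:weights}
For every admissible $U$ there is an element $\gamma_U\in G$ with the following properties.
\begin{enumerate}[(i)]
\item It acts trivially on $R/I_U$, and on each coordinate of $R$ with an exponent of absolute value at most $\ell$.
\item It acts on $H^1(N)$ with exponents in $\{0,\pm\ell\}$.
\item It acts on the fibre of $\Theta$ with exponent $\pm\ell\,\vartheta(U)$.
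\end{enumerate}
\end{lem}
\begin{proof}
Let $e\in\partial U$. Write $w_e$ for the value of $w$ on the branch not on $U$, and $w'_e=w_e/\gcd(r,w_e)$. Note that $r_e=r/\gcd(r,w_e)$. Near $e$ the twisted curve is $[\{\sx\sy=0\}/\mu_{r_e}]$, with $\sy$ the coordinate on $U$. For a suitable frame $\sn$ of $N$ on this chart, the sheaf $F=\rho_*N$ is generated by $\sx^{w'_e}\sn$ and $\sy^{r_e-w'_e}\sn$.

Since $w_e$ divides $\ell$, the number $\zeta^{\ell/w'_e}$ lies in $\mu_{r_e}$. The substitution
\[(\sx,\sy,\sn)\longmapsto(\sx,\zeta^{-\ell/w'_e}\sy,\sn)\]
therefore acts trivially on $C$ and on $L$. It fixes the first generator of $F$ and multiplies the second by $\zeta^\ell$. These local automorphisms glue with multiplication by $\zeta^\ell$ on $U$ and with the identity on the other components. The resulting automorphism $\gamma_U$ fixes $\sigma$, because $\sigma|_U=0$.

It acts on $t_e$ with exponent $\pm\ell/w'_e$ for $e\in\partial U$, and on $\varepsilon_i$ with exponent $\pm\ell$ for $b_i\in U$. The other coordinates are fixed. This proves (i).

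The nodes of $\partial U$ are twisted, so $F=F_U\oplus F'$, with $F_U$ supported on $U$ and $F'$ on the other components. The element $\gamma_U$ acts by $\zeta^{\ell}$ on $F_U$ and trivially on $F'$, which gives (ii). Orbifold Riemann-Roch gives
\[\chi(F_U)=\chi(\cO_U)-|\partial U|+\frac1r\Big(\deg_UL+\sum_{e\in\partial U}w_e\Big).\]
The last term is an integer of absolute value at most $d(\nu+1)/r<1$, so it is zero. Thus $\chi(F_U\otimes H_j)=\chi(H_j|_U(-\partial U))$, and (iii) follows from \eqref{eqn:vartheta} and \eqref{eqn:Theta}.
\end{proof}

\section{The correspondence in all genera}\label{sec:proof}
In this section we compute the complex
\[\cK\coloneqq Rp_*\big(\cO_{Z_r}\otimes\Theta^k\big)\]
when $k$ and $r/k$ are large. It is bounded, has coherent cohomology, and lies in non-positive degrees. We continue to work over the chart $S$. The completion of $\cK$ at a closed point $\bar y\in Z$ is
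\begin{equation}\label{eqn:stalk}
\widehat\cK_{\bar y}=\bigoplus_{p(y)=\bar y}\big(K_y\otimes\Theta^k\big)^{G}.
\end{equation}

\subsection{Vanishing away from the main component}
We need the following uniform form of the Nullstellensatz. Its proof is given in Appendix \ref{sec:arcs}.

\begin{lem}\label{lem:key}
Let $y\notin\overline Z_r$, and let $J=\prod_UI_U$ be the product over all subcurves which are admissible at $y$. Then
\[J^{\,d\nu c_0}\subset I.\]
\end{lem}

The essential point is that the exponent does not depend on $r$.

\begin{prop}\label{prop:support}
There is a constant $B_0$, depending only on $g,d,\nu$, such that $\cK$ is supported on $\overline Z$ whenever
\begin{equation}\label{eqn:range1}
k>c_0+B_0,\qquad r>\ell\,(k\vartheta_0+c_0+B_0).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eqn:stalk}, it suffices to show that $(K_y\otimes\Theta^k)^G$ is acyclic for $y\notin\overline Z_r$. Let $K'$ be the Koszul complex on the minimal monomial generators of $J^{d\nu c_0}$. If $J=0$, this list is empty and $K'=R$.

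By Lemma \ref{lem:key}, each of these monomials is a boundary in $K_y$. By averaging over $G$, it is the boundary of an eigenvector with the same character. Subtracting these eigenvectors from the generators of $K'$ identifies $K_y\otimes K'$ with the tensor product of $K_y$ and an exterior algebra with zero differential. So $K_y$ is an equivariant direct summand of $K_y\otimes K'$.

The complex $K'$ comes by flat base change from a multigraded complex over the polynomial ring in the $t_e$ and $\varepsilon_i$. Its cohomology is killed by $J^{d\nu c_0}$. Hence each cohomology module has a finite filtration with quotients
\[R/\mathfrak p\otimes\psi,\]
where $\mathfrak p\supset J$ is a prime generated by coordinates and $\psi$ is the character of a monomial. There are at most $2\nu$ such variables, and $J$ has at most $2^\nu$ factors. So only finitely many multigraded complexes occur as $r$, $S$ and $y$ vary. We fix filtrations for each of them, and let $B_0$ bound the degrees of the monomials which appear.

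It follows that $K_y\otimes K'\otimes\Theta^k$ is a finite iterated extension of shifts of complexes
\begin{equation}\label{eqn:piece}
K_y\otimes R/\mathfrak p\otimes\psi\otimes\Theta^k.
\end{equation}
The prime $\mathfrak p$ contains some $I_U$, so $\gamma_U$ acts trivially on $R/\mathfrak p$. An equivariant free $R$-module is isomorphic to its closed fibre tensored with $R$. By Lemma \ref{lem:weights} and \eqref{eqn:h1}, all exponents of $\gamma_U$ on the terms of \eqref{eqn:piece} therefore have the form
\[\pm k\ell\,\vartheta(U)+a,\qquad|a|\leq\ell\,(c_0+B_0).\]
By \eqref{eqn:range1}, their absolute values lie strictly between $0$ and $r$. So \eqref{eqn:piece} has no non-zero $G$-invariants. Taking invariants is exact, and the proposition follows.
\end{proof}

\subsection{The Cohen-Macaulay property}
The bound on the support forces the higher cohomology sheaves to vanish.

\begin{prop}\label{prop:CM}
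Assume \eqref{eqn:range1}. Then $\cK$ is a Cohen-Macaulay sheaf of pure dimension $m$, placed in degree zero, and
\begin{equation}\label{eqn:Kmain}
\cK=p_*\big(\cO_{\overline Z_r}\otimes\Theta^k\big)\subset j_*\cO_{Z^\circ},
\end{equation}
where $j:Z^\circ\to Z$ is the inclusion.
\end{prop}
\begin{proof}
The complex $K_y$ consists of free modules in degrees $[-c,0]$ over a regular local ring of dimension $m+c$. Its local cohomology at the closed point therefore vanishes in degrees less than $m$. The ring $R/I$ is finite over the completed local ring of $Z$, and invariants form a direct summand. So \eqref{eqn:stalk} gives
\[H^i_{\bar y}(\cK)=0\qquad\text{for }i<m\]
at every closed point $\bar y$.

Embed $Z$ in a smooth affine scheme $Y$ by a two-term presentation of $R\pi_*L$, and put $q=\dim Y-m$. By the Auslander-Buchsbaum formula, $\cK$ is locally represented on $Y$ by a complex of free modules in degrees $[-q,0]$. By Proposition \ref{prop:support}, its support has codimension at least $q$. The acyclicity lemma of Peskine and Szpiro \cite{PS73} shows that such a complex is exact in negative degrees. Its cokernel has projective dimension at most $q$, so it is Cohen-Macaulay of pure codimension $q$.

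In particular, $\cK$ has no non-zero section supported outside $Z^\circ$. The canonical trivialization of $\Theta$ thus embeds it in $j_*\cO_{Z^\circ}$. Since $p_*$ is exact, $\cK$ surjects onto $p_*(\cO_{\overline Z_r}\otimes\Theta^k)$. The kernel is supported outside $Z^\circ$, and hence is zero.
\end{proof}

\subsection{Comparison in codimension one}\label{sec:codim1}
Let $\widetilde Z_r$ be the normalization of $\overline Z_r$. By Lemma \ref{lem:normalization}, $p$ induces a proper, quasi-finite and surjective map $\widetilde Z_r\to Z^{\log}$. By a \emph{boundary divisor} of either space we mean a prime divisor disjoint from $Z^\circ$. Every boundary divisor $E'$ of $\widetilde Z_r$ maps onto a boundary divisor $E$ of $Z^{\log}$, and every such $E$ arises in this way. Let $\iota$ be the ramification index of $E'$ over $E$.

Over the completed strict local ring at the generic point of $E'$, we have a family of twisted curves with smooth generic fibre, on which $\sigma$ has no zeros. Let $a(v)$ be the order of $\sigma$ along a component $v$ of the special fibre, and put $a=\max_va(v)$. We have $a\geq1$ because $E'$ is a boundary divisor.

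Similarly, let $\alpha(v)$ be the order of $s$ along $v$ in the family at $E$. Before base change to $S$, the stack $Z^{\log}$ is of finite type, so it has finitely many boundary divisors. Hence all the $\alpha(v)$ are bounded by a constant $\alpha_0\geq1$ independent of $r$ and $S$. From $s=\sigma^r$ we get $r\,a(v)=\iota\,\alpha(v)$, and so
\begin{equation}\label{eqn:abound}
a\leq\iota\,\alpha_0/r.
\end{equation}

The following lemma is proved in Appendix \ref{sec:divisors}.

\begin{lem}\label{lem:divisors}
Assume $r\geq\alpha_0$.
\begin{enumerate}[(i)]
\item The canonical trivialization of $\Theta$ on $Z^\circ$ vanishes along $E'$ to an order $\theta$ with $a\leq\theta\leq a\vartheta_0$.
\item The conductor ideal of $\widetilde Z_r\to\overline Z_r$ has order at most $ac_0$ along $E'$.
\end{enumerate}
\end{lem}

We can now identify $\cK$.

\begin{thm}\label{thm:universal}
Assume \eqref{eqn:range1} and $r>k\alpha_0\vartheta_0$. Then on the stack $Z$ over $\fP$ there is a canonical isomorphism
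\[Rp_*\big(\cO_{Z_r}\otimes\Theta^k\big)\cong p_{\log*}\cO_{Z^{\log}}.\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:CM} and Lemma \ref{lem:normalization}, both sides are subsheaves of $j_*\cO_{Z^\circ}$. We check on each chart $S$ that they are equal. A local section $\phi$ of $j_*\cO_{Z^\circ}$, viewed as a rational section of $\Theta^k$ on $\widetilde Z_r$, has order
\begin{equation}\label{eqn:order}
\iota\,\ord_E(\phi)+k\theta
\end{equation}
along $E'$.

Suppose that $\phi$ is a section of $\cK$. Then \eqref{eqn:order} is non-negative by \eqref{eqn:Kmain}. Lemma \ref{lem:divisors}(i) and \eqref{eqn:abound} give
\[k\theta\leq\iota\,\frac{k\alpha_0\vartheta_0}{r}<\iota.\]
So $\ord_E(\phi)\geq0$ for all $E$. As $Z^{\log}$ is normal, $\phi$ is regular on it.

Conversely, suppose that $\phi$ is regular on $Z^{\log}$. Then \eqref{eqn:order} is at least $ka\geq c_0a$. By Lemma \ref{lem:divisors}(ii), $\phi$ lies in the conductor times $\Theta^k$ at every point of codimension one. So it is a section of $\cO_{\overline Z_r}\otimes\Theta^k$ outside a closed subset of codimension at least two. By \eqref{eqn:Kmain}, it is a section of $\cK$ outside such a subset of $\overline Z$. It extends across that subset because $\cK$ is Cohen-Macaulay of pure dimension $m$.
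\end{proof}

\begin{thm}\label{thm:main}
Fix $(X,D)$, $\Gamma$ and a positive class $\xi$. There is a constant $B$ such that, for $k\geq B$ and $r\geq Bk$, we have
\[R\tau_{r*}\big(\cO_{\RM_\Gamma(X_{D,r})}\otimes\Theta^k\big)\cong R\tau_*\cO_{\RM_\Gamma(X,D)}\]
on $\RM_\Gamma$. Consequently $\tau_{r*}(\cO^\vir\otimes\Theta^k)=\tau_*\cO^\vir$ in $G_0(\bM_\Gamma)$, and $\langle V\rangle^{X_{D,r},\,k}_\Gamma=\langle V\rangle^{(X,D)}_\Gamma$ for every $V$.
\end{thm}
\begin{proof}
For large $B$, the inequalities $k\geq B$ and $r\geq Bk$ imply all the conditions imposed so far on $k$ and $r$. Quasi-coherent complexes on $Z$ which are concentrated in degree zero are the same as quasi-coherent sheaves on its truncation. So Theorem \ref{thm:universal} is an isomorphism of complexes on the derived stack $Z$.

Pull it back along $\RM_\Gamma\to Z$ and apply derived base change to the two fibre products \eqref{eqn:cartesian}. This gives the isomorphism. Taking alternating sums of cohomology sheaves and using \eqref{eqn:Ovir} gives the equality in $G_0$. The last assertion follows from the projection formula.
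\end{proof}

\section{Example}\label{sec:Ex}
In this section we take $(X,D)=(\PP^1,\infty)$, $g=n=1$, $\beta=0$ and $\mu_1=0$. Then $\bM_\Gamma=\bM_{1,1}\times\PP^1$. Let $\lambda$ be the Hodge line bundle on $\bM_{1,1}$. The elliptic involution acts on it by $-1$, so $\chi(\lambda)=0$.

\begin{thm}\label{thm:example}
We have $\langle\cO\rangle^{(X,D)}_\Gamma=1$ and
\begin{equation}\label{eqn:modular}
\langle\cO\rangle^{X_{D,r}}_\Gamma=\sum_{\delta\mid r}\big(1-\operatorname{genus}X_1(\delta)\big).
\end{equation}
The function \eqref{eqn:modular} is not eventually polynomial on the multiples of any positive integer. For primes $r\geq5$ it equals $(13+12r-r^2)/24$.
\end{thm}
\begin{proof}
The logarithmic moduli space is $\bM_{1,1}\times\PP^1$, with
\begin{equation}\label{eqn:logex}
\cO^\vir=1-\lambda\boxtimes\Omega_{\PP^1}(\log\infty).
\end{equation}
Its Euler characteristic is $1$.

On the orbifold side, $N$ is a torsion line bundle on each fibre. The moduli space decomposes according to its order $\delta$, which divides $r$. The part with $\delta=1$ is $\bM_{1,1}\times X_{D,r}$. It has $\cO^\vir=1-\lambda\boxtimes\Omega_{X_{D,r}}$ and contributes $1$.

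Let $\delta>1$. Then $N$ is a non-trivial line bundle of degree zero on an irreducible twisted curve of genus one, so $H^0(N)=H^1(N)=0$. The maps factor through the stacky point $B\mu_r$ and are unobstructed. They form a smooth proper Deligne-Mumford curve. Its coarse space compactifies the moduli space of elliptic curves with a point of exact order $\delta$, and so is $X_1(\delta)$. This part contributes $1-\operatorname{genus}X_1(\delta)$, which proves \eqref{eqn:modular}.

For $\delta\geq5$, the genus formula \cite[Chapter 3]{DS05} reads
\[1-\operatorname{genus}X_1(\delta)=-\frac{\delta^2}{24}\prod_{\substack{q\mid\delta\\ q\text{ prime}}}(1-q^{-2})+\frac14\sum_{b\mid\delta}\varphi(b)\varphi(\delta/b),\]
where $\varphi$ is Euler's function. This gives the stated value at primes. Summing over the divisors of an arbitrary $r$, we get
\[\langle\cO\rangle^{X_{D,r}}_\Gamma=-\frac{r^2}{24}+\frac r4\sum_{b\mid r}\frac{\varphi(b)}b+O(1),\]
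where the bounded term comes from $\delta\leq4$. The sum $\sum_{b\mid r}\varphi(b)/b$ is $o(r)$, and it is unbounded on the multiples of any fixed integer. So the right side cannot agree with a polynomial on all large such multiples.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} can be checked directly here. Take $\xi=[\cO(x_1)]-[\cO]$, so that $\Theta=ev_1^*\cO(\infty/r)$, and let $0<k<r$. On the parts with $\delta>1$, the scalar automorphisms $\mu_r$ of $N$ act non-trivially on $\Theta^k$. So these parts contribute zero. Under $X_{D,r}\to\PP^1$, the line bundles $\cO(k\infty/r)$ and $\Omega_{X_{D,r}}(k\infty/r)$ have direct images $\cO$ and $\Omega_{\PP^1}(\log\infty)$. So the part with $\delta=1$ gives exactly \eqref{eqn:logex}.
\end{rmk}

\appendix
\section{Arcs and admissible subcurves}\label{sec:arcs}
In this appendix we prove Lemma \ref{lem:key}, keeping the notation of Section \ref{sec:local}. We use two results on the integral closure $\overline I$ of an ideal in a regular local ring $R$ of positive dimension.
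\begin{enumerate}[(a)]
\item An element $\phi$ lies in $\overline I$ if $\ord(\phi)\geq\ord(I)$ for every rank one discrete valuation of the fraction field centered at the maximal ideal \cite[Theorem 6.8.3]{HS06}.
\item (Brian\c con-Skoda) If $I$ is generated by at most $c_0$ elements, where $c_0\geq1$, then $(\overline I)^{c_0}\subset I$ \cite[Theorem 1]{LS81}.
\end{enumerate}
After completion and extension of the residue field, a valuation as in (a) becomes an injective local homomorphism
\[R\to\Lambda=\kappa[[z]],\]
with $\kappa$ algebraically closed. The next lemma is a version of the usual balancing argument for tropical maps, applied to a section which exists only modulo $z^M$.

\begin{lem}\label{lem:arc}
Let $M\geq1$ be an integer with $\ord(I)\geq M$. Then either $y\in\overline Z_r$, or there is an admissible subcurve $U$ with
\[\ord(I_U)\geq\frac M{d\nu}.\]
\end{lem}
\begin{proof}
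We have a twisted curve $\cC_\Lambda$ with a line bundle $N$. Its generic fibre is smooth because $R\to\Lambda$ is injective, so $\cC_\Lambda$ is normal. Since $\ord(I)\geq M$, the section $\sigma$ extends to a section $\sigma_M$ of $N/z^MN$.

For a component $v$, let $a(v)\in\{0,\dots,M\}$ be the order of $\sigma_M$ at its generic point, with $a(v)=M$ if $\sigma_M$ is zero there. If $a(v)<M$, then $z^{-a(v)}\sigma_M$ restricts to a non-zero section of $N$ on $v$. It is regular away from the nodes and meromorphic at the nodes. Let $j(h)/r$ be its order on a branch $h$, in the coarse coordinate. Then $j(h)\equiv w(h)\pmod r$, and
\begin{equation}\label{eqn:balance}
\sum_{h\text{ at }v}j(h)\leq\deg_vL,
\end{equation}
with equality exactly when the section has no zeros away from the nodes.

Let $e$ be a node with branches $h$ on $v$ and $h'$ on $v'$, where $a(v)<M$. Put $n_e=\ord(t_e)$. Take a formal orbifold chart $\sx\sy=z^{n_e}$, with $\sx$ the coordinate on $h$. Lift $\sigma_M$ to a section on this chart, and expand it in a frame of $N$ as
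\[\sum_{i\in\Z}\phi_i\sx^i,\qquad\phi_i\in\Lambda,\]
by substituting $\sy=z^{n_e}/\sx$. Its orders along the two branches are $\min_i\ord(\phi_i)$ and $\min_i(\ord(\phi_i)+in_e)$. The first minimum is $a(v)$, and the least index attaining it is $i(h)=j(h)r_e/r$. Hence
\begin{equation}\label{eqn:slope}
a(v')\leq a(v)+i(h)\,n_e.
\end{equation}
If also $a(v')<M$, then adding \eqref{eqn:slope} to the same inequality for $h'$ gives
\begin{equation}\label{eqn:concave}
j(h)+j(h')\geq0.
\end{equation}
We now distinguish two cases.

\smallskip
\emph{Case 1: $a(v)=M$ for some $v$.} The set consisting of $0$ and the numbers $a(v)$ has two consecutive elements $b<b'$ with $b'-b\geq M/\nu$. Let $U$ be the union of the components with $a(v)\geq b'$. Then $\sigma|_U=0$.

For $e\in\partial U$, let $h_e$ be the branch not on $U$. By \eqref{eqn:slope},
\[i(h_e)\,n_e\geq M/\nu,\]
so $j(h_e)\geq1$. Sum \eqref{eqn:balance} over the components outside $U$, and use \eqref{eqn:concave} at the nodes which do not lie on $U$. This gives $\sum_{e\in\partial U}j(h_e)\leq d$. Therefore $w(h_e)=j(h_e)\in[1,d]$, and $U$ is admissible.

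Moreover $i(h_e)\leq j(h_e)\leq d$, so $n_e\geq M/(d\nu)$. If $b_i\in U$, then $\varepsilon_i$ is congruent modulo $z^M$ to the value of $\sigma_M$ at $b_i$. So $\ord(\varepsilon_i)\geq b'\geq M/\nu$. This proves the bound on $\ord(I_U)$.

\smallskip
\emph{Case 2: $a(v)<M$ for all $v$.} Sum \eqref{eqn:balance} over all components. Since $\deg L=0$, equality must hold in every instance of \eqref{eqn:balance} and \eqref{eqn:concave}, and hence in \eqref{eqn:slope}.

The divisor $\Delta=\sum_va(v)\,v$ on $\cC_\Lambda$ is then Cartier. Indeed, label the branches of a node so that $i(h)\geq0$. Then $z^{a(v)}\sx^{i(h)}$ is a local equation. Let $\sigma'$ be the canonical section of $\cO(\Delta)$.

If $\phi$ is a local lift of $\sigma_M$, then $\phi/\sigma'$ is regular by normality. It does not vanish at smooth points of the special fibre, because equality holds in \eqref{eqn:balance}. It does not vanish at the nodes, by the definition of $i(h)$. Two lifts differ by a multiple of $z^M$, and $z^M/\sigma'$ is divisible by $z$ because all $a(v)<M$. So the local sections $\phi/\sigma'$ agree on the special fibre. There they define an isomorphism $\cO(\Delta)\cong N$ taking $\sigma'$ to $\sigma$.

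Thus $(\cC_\Lambda,\cO(\Delta),\sigma')$, with the given bundles $H_j$, is a family in the stack $Z_r$ over $\fP$. Its generic point lies in $Z^\circ$, and its closed point is the image of $y$. Taking closures commutes with the smooth base change $S\to\fP$, so $y\in\overline Z_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $y\notin\overline Z_r$. For every valuation as in (a) and every positive integer $M\leq\ord(I)$, Lemma \ref{lem:arc} gives $\ord(J^{d\nu})\geq M$. So $J^{d\nu}\subset\overline I$ by (a). By \eqref{eqn:h1} and (b), we get $J^{d\nu c_0}\subset I$.
\end{proof}

\section{A computation along boundary divisors}\label{sec:divisors}
In this appendix we prove Lemma \ref{lem:divisors}, keeping the notation of Section \ref{sec:codim1}. Let $\Lambda=\kappa[[z]]$ be the completed strict local ring of $\widetilde Z_r$ at the generic point of $E'$. Let $\rho:\cC_\Lambda\to C_\Lambda$ be the family over it.

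\begin{proof}[Proof of Lemma \ref{lem:divisors}(i)]
The section $\sigma$ identifies $F=\rho_*N$ with the divisorial sheaf $\cO(\sum a(v)\,v)$ on the normal surface $C_\Lambda$. The canonical trivialization of $\Theta$ is induced by the inclusion $\cO\subset F$. Its order is therefore
\[\theta=\sum_j\xi_j\,\chi\big((F/\cO)\otimes H_j\big),\]
where $\chi$ is computed with lengths over $\Lambda$. For $0\leq i\leq a$, put
\[F_i=\cO\Big(\sum_v\min(a(v),i)\,v\Big),\qquad U_i=\bigcup_{a(v)\geq i}v.\]
Then $F_0=\cO$ and $F_a=F$. We claim that $F_i/F_{i-1}\cong\cO_{U_i}(-\partial U_i)$ for $1\leq i\leq a$.

The sheaf $z^iF_i$ is the ideal of functions which vanish to order at least $i-a(v)$ along each component $v$ outside $U_i$. Its subsheaf $z^iF_{i-1}$ consists of those which also vanish on $U_i$. So $F_i/F_{i-1}$ is isomorphic to the image of $z^iF_i$ in $\cO_{U_i}$. Away from $\partial U_i$ this image is the unit ideal.

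At a node of $\partial U_i$, write the coarse surface as $uu'=z^{b}$, with $u'$ the coordinate on $U_i$. The family is pulled back from the one at $E$, so $b\geq\iota$. By \eqref{eqn:abound} and $r\geq\alpha_0$, we have $\iota\geq a$. The function $u'$ vanishes to order $b\geq a$ along the other branch, so it lies in $z^iF_i$. That ideal is proper at the node, so its image is $(u')$. This proves the claim.

It follows that $\theta=\sum_{i=1}^a\vartheta(U_i)$, and each summand lies between $1$ and $\vartheta_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:divisors}(ii)]
We use the Jacobian theorem \cite[Theorem 2]{LS81}, \cite{Hoc02} in the following form: the Jacobian ideal of a reduced equidimensional $\C$-algebra of finite type is contained in the conductor of its normalization.

\'Etale locally on $\fP_r$, represent $R\pi_*N$ by a complex $E^0\to E^1$ of trivial vector bundles. Then $Z_r$ is cut out by $\operatorname{rk}E^1$ equations in the smooth total space of $E^0$. These equations vanish on $\overline Z_r$, which is reduced of pure codimension $\operatorname{rk}E^1$. So the minors of size $\operatorname{rk}E^1$ of their Jacobian matrix lie in the conductor. Let $Q$ be the cokernel of the Jacobian map to $E^1$, pulled back to $\Lambda$. The ideal generated by these minors is the zeroth Fitting ideal of $Q$. It therefore suffices to show that $Q$ has length at most $ac_0$.

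Dividing $E^1\otimes\Lambda$ by the image of the tangent directions along $E^0$ gives $H^1(\cC_\Lambda,N)$. Next consider the first order deformations of $N$ on the fixed twisted curve, which are given by $H^1(\cC_\Lambda,\cO)$. They lift to tangent vectors of our chart, because $S\to\fP$ is smooth. The obstruction to extending $\sigma$ along such a deformation is its product with $\sigma$. Hence $Q$ is a quotient of
\[H^1(\cC_\Lambda,N)\big/\sigma H^1(\cC_\Lambda,\cO).\]
Since $a=\max a(v)$, the quotient $z^a/\sigma$ is a regular section of $N^{-1}$. So multiplication by $z^a$ on $N$ factors through $\sigma:\cO\to N$, and $z^a$ kills $Q$. By \eqref{eqn:h1}, the module $H^1(\cC_\Lambda,N)$ is generated by at most $c_0$ elements. Thus $Q$ has length at most $ac_0$.
\end{proof}

\end{document}
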